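\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\hH}{\widehat H}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\KS}{\mathrm{dist}_{KS}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Gaussian nodal statistics for random signings of almost all graphs}
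\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Berkolaiko and Goresky conjectured that the nodal surplus of the $k$-th eigenvector of a randomly signed matrix on a graph is asymptotically normal, uniformly in $k$, as the first Betti number $\beta$ grows. We prove this for almost all graphs. The result covers the adjacency matrix of the random graph $G(n,p)$ for every fixed $p\in(0,1]$, and it allows i.i.d.\ subgaussian edge weights and potentials. The rate of convergence is polynomial, and the mean and variance are explicit. For every $k$ the variance is smaller than the binomial value $\beta/4$ by a constant factor. The main step is a theorem on Wigner matrices with symmetrically distributed entries: up to a polynomially small displacement, their eigenvectors avoid any given subset of the sphere of measure $\exp(-n^{\epsilon})$.
\end{abstract}

\maketitle

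\section{Introduction}

\subsection{Graph setting and the nodal surplus}
Let $h$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1(h)\le\dots\le\lambda_n(h)$. Its graph $G=([n],E)$ has an edge $(rs)$ whenever $r\neq s$ and $h_{rs}\ne0$. When $G$ is connected, its first Betti number is $\beta=|E|-n+1$. If $\psi$ is a real eigenvector for $\lambda_k(h)$, the \emph{nodal count} and the \emph{nodal surplus} are
\[
 \phi(h,k)=\big|\{(rs)\in E:\ \psi_rh_{rs}\psi_s>0\}\big|,
 \qquad \sigma(h,k)=\phi(h,k)-(k-1).
\]
For a multiple eigenvalue any choice of $\psi$ is allowed; such cases will have negligible probability.

A \emph{random signing} $h'$ of $h$ is obtained by multiplying the entries on the edges by independent uniform signs. We write $\EE_h$, $\PP_h$ and $\Var_h$ for the expectation, probability and variance over the signs, with $h$ held fixed, and put
\[
 \Sigma(h',k)=\frac{\sigma(h',k)-\EE_h\,\sigma(h',k)}{\sqrt{\Var_h\sigma(h',k)}}.
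\]
The \emph{nodal universality conjecture} of Alon, Berkolaiko and Goresky \cite[Conj.~11.2]{ABG} predicts that, along sequences of generic matrices with $\beta\to\infty$,
\begin{equation}\label{eq:conj}
 \sup_k\ \KS\big(\Sigma(h',k),N(0,1)\big)\longrightarrow0,
\end{equation}
where $\KS$ is the Kolmogorov--Smirnov distance.

\subsection{Overview of results}
In brief:
\begin{itemize}
\item The convergence \eqref{eq:conj} holds for almost all graphs, with unit weights or with random weights.
\end{itemize}
More precisely, let $h$ have independent entries as in \S\ref{sec:model}.
\begin{enumerate}
\item[(i)] Outside a set of matrices $h$ whose probability decays faster than any power of $n$, the supremum in \eqref{eq:conj} is at most $n^{-c}$ (Theorem~\ref{thm:main}).
\item[(ii)] The mean of $\sigma(h',k)$ is determined up to an error much smaller than the standard deviation. The variance is asymptotic to an explicit multiple of $\beta$, which depends on $k/n$.
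\item[(iii)] Any property which fails for a uniform unit vector with probability at most $\exp(-n^\epsilon)$ holds, after a polynomially small displacement, for all eigenvectors of $h'$ (Theorem~\ref{thm:transfer}).
\end{enumerate}
These results concern dense graphs. We make no claim about \eqref{eq:conj} for arbitrary sequences of graphs, or for the $3$-regular graphs on which it was tested in \cite{ABG}.

\subsection{Motivation 1: Universality of the nodal distribution}
By the theorem of Berkolaiko \cite{Ber} and Colin de Verdi\`ere \cite{CdV}, the surplus $\sigma(h',k)$ is the Morse index of $\lambda_k$ at $h'$ on the $\beta$-dimensional torus of magnetic perturbations of $h$. Alon and Goresky \cite{AG1} deduced that the surplus is binomial if $\lambda_k$ is smooth and has no critical points besides the signings. They proved the binomial law for graphs with disjoint cycles \cite{AG2}, following a result of Alon, Band and Berkolaiko for quantum graphs \cite{ABB}. However, \cite{ABG} exhibits large numbers of further critical points, so this mechanism cannot account for \eqref{eq:conj} in general.

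The closest earlier work on dense graphs is that of Alon, Mikulincer and Urschel \cite{AMU}. For the Gaussian orthogonal ensemble (GOE) they found that the nodal count follows the semicircle law when $k$ is also random. That law reflects the variation of the mean with $k$, which is of order $n^{3/2}$. The conjecture \eqref{eq:conj} concerns the fluctuations at fixed $k$, which are of order $n$. Moreover it keeps the moduli $|h_{rs}|$ fixed, which destroys orthogonal invariance even for the GOE.

\subsection{Motivation 2: Eigenvectors of Wigner matrices}
An eigenvector of a Wigner matrix is expected to behave like a uniform point on the sphere. This is known for finitely many coordinates \cite{KY,TV2,BY} and for the fluctuations of quadratic observables \cite{BL,CES}. The nodal count is of a different kind: it is a discontinuous function of all $n$ coordinates and of the matrix itself.

We treat it in three steps. First we prove (iii) by computing the volume of the set of approximate eigenvectors. This is a form of the Kac--Rice method; approximate eigenvectors were also counted by Backhausz and Szegedy \cite{BS} for random regular graphs. Discrete entries are handled by the least common denominator method of Rudelson and Vershynin \cite{RV,Ver}.

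Next we compare with the GOE by replacing entries one at a time, with the gap cutoff of Tao and Vu \cite{TV1}. That method normally requires four matching moments, and we have only three. We show that the fourth-moment term is negligible because the deformations $H\mapsto H+tH$ and $H\mapsto H+tH^3$ do not move eigenvectors.

Finally, permutation symmetry and scale invariance allow us to freeze the moduli.

\section{Further notation and definitions}

\subsection{The model}\label{sec:model}
Fix real subgaussian random variables $X$ and $V$, normalized by $\EE X^2=1$. Either may be constant. The entries $h_{rs}$, $r\le s$, are independent, distributed as $X$ for $r<s$ and as $V$ for $r=s$. Put
\[
 p=\PP(X\ne0),\qquad \rho=\EE|X|,\qquad\text{so that}\quad 0<\rho^2\le p .
\]
The graph of $h$ is $G(n,p)$. Its adjacency matrix, divided by $\sqrt p$, is an example with $\rho^2=p$. Adding a constant to $V$ does not change eigenvectors, so we assume $\EE V=0$.

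Let $\varrho$ be the semicircle law, with density $\frac1{2\pi}\sqrt{4-y^2}$. Define $\gamma_k\in[-2,2]$ by $\varrho([-2,\gamma_k])=k/n$.

\subsection{Conventions}
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-q})$ for every $q$. We write $Z\prec y$, or $Z=O_\prec(y)$, if $|Z|\le n^\epsilon y$ w.o.p.\ for every $\epsilon>0$. If $\|Z\|_{L^q}\le C_qn^C$ for all $q$, such a bound passes to $L^q$ norms and to conditional expectations. Constants $c,C>0$ may depend on the laws of $X,V$ and on fixed exponents. All bounds are uniform in the remaining parameters, and $n$ is always large.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\langle Q,Q'\rangle=\tr QQ'$ for symmetric matrices, and $\|Q\|_F^2=\langle Q,Q\rangle$.

\subsection{Admissible ensembles}\label{sec:ensembles}
Put $H=h'$, and let $B$ be the matrix with zero diagonal and $B_{rs}=\sgn H_{rs}$ for $r\neq s$. When both $h$ and the signs are random, the pairs $(H_{rs},B_{rs})$, $r<s$, are i.i.d. Their law $\mu_0$ on $\RR^2$ is invariant under negation and has covariance
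$\left(\begin{smallmatrix}1&\rho\\ \rho&p\end{smallmatrix}\right)$.
Let $\mu_1$ be the centered Gaussian law with the same covariance. Let $\nu_0$ be the law of $V$ and $\nu_1=N(0,2)$. For $0\le u\le1$ put
\[
 \mu_u=(1-u)\mu_0+u\mu_1,\qquad \nu_u=(1-u)\nu_0+u\nu_1 .
\]

The ensemble $\cE_u$ is the pair of symmetric matrices $(H,B)$ with independent $(H_{rs},B_{rs})\sim\mu_u$ for $r<s$, $H_{rr}\sim\nu_u$, and $B_{rr}=0$. We write $\EE_u$ for its expectation. Thus $\cE_0$ is the original model, and in $\cE_1$ the matrix $H$ is a GOE matrix. An \emph{admissible ensemble} is obtained from some $\cE_u$ by giving the law $\mu_1$ to some (possibly none) of the pairs in the first four rows.

A \emph{shift} is a symmetric matrix $\Delta$ supported on a principal block of size at most $5$, with $|\Delta|:=\max|\Delta_{rs}|\le\sqrt n/\log n$. We write $\hH=H+\Delta$.

\subsection{The local semicircle law}
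We use the following result of Erd\H os, Yau and Yin \cite[Thms.~2.1, 2.2]{EYY}. In an admissible ensemble, for each $\epsilon>0$, the following hold w.o.p.:
\begin{itemize}
\item $|\lambda_k(H)-\sqrt n\gamma_k|\le n^{\epsilon-1/6}$ for all $k$;
\item the eigenvalue counting function of $H/\sqrt n$ differs everywhere from the distribution function of $n\varrho$ by at most $n^\epsilon$;
\item the entries of $(H/\sqrt n-y-in^{\epsilon-1})^{-1}$ are bounded by $2$ for all $y\in[-4,4]$.
\end{itemize}

\begin{lem}\label{lem:local}
Let $L$ be a fixed positive power of $n$. In an admissible ensemble, w.o.p., $\|B\|\le C\sqrt n$ and the following hold for all shifts simultaneously.
\begin{enumerate}
\item $\|\hH\|\le3\sqrt n$, and $|\lambda_k(\hH)-\sqrt n\gamma_k|\le Ln^{-1/6}$ for all $k$.
\item For all $y$, the number of eigenvalues of $\hH$ below $y\sqrt n$ is within $L$ of $n\varrho((-\infty,y])$.
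\item Every unit eigenvector of $\hH$ satisfies $\|\psi\|_\infty\le L/(2\sqrt n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $\|B\|$ is the standard one for subgaussian matrices. A Neumann series bounds the resolvent entries of $\hH/\sqrt n$ by $3$, which gives (3). Part (2) follows by interlacing. By (3) and first order perturbation theory along $H+t\Delta$, a shift moves each eigenvalue by $O_\prec(n^{-1/2})$. This gives (1).
\end{proof}

\section{Statement of results}

\begin{thm}\label{thm:main}
Let $h$ be as in \S\ref{sec:model}. There is $c>0$ such that, with overwhelming probability in $h$, the graph $G$ is connected and the following hold for all $k=1,\dots,n$.
\begin{enumerate}
\item The nodal surplus of a random signing is approximately normal:
\[
 \KS\big(\Sigma(h',k),N(0,1)\big)\le n^{-c}.
\]
\item Its mean is
\[
 \EE_h\,\sigma(h',k)=\frac\beta2+\frac{\rho\,\gamma_k}{2\pi}\,n^{3/2}+\frac n2-k+O(n^{1-c}).
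\]
\item Its variance is
\[
 \Var_h\sigma(h',k)=\frac\beta4\left(1-\frac{4\rho^2}{\pi^2p}\Big(\pi-1-(\pi-3)\gamma_k^2\Big)+O(n^{-c})\right).
\]
\end{enumerate}
In particular, \eqref{eq:conj} holds almost surely as $n\to\infty$.
\end{thm}

Taking unit weights with $p=1$ and with $p=\frac12$ gives the following.

\begin{cor}
The estimate $\sup_k\KS(\Sigma(h',k),N(0,1))\le n^{-c}$ holds for the adjacency matrix of the complete graph $K_n$ when $n$ is large. For every $q$, it also holds for the adjacency matrices of all but a fraction $O(n^{-q})$ of the graphs on $n$ labeled vertices.
\end{cor}

\begin{rem}
Since $\pi-1-(\pi-3)\gamma_k^2\ge11-3\pi>0$, the variance is never asymptotic to the binomial value $\beta/4$. For unit weights the ratio of the two runs from $(1-2/\pi)^2\approx0.13$ at the center of the spectrum to about $0.36$ at its ends. If $k$ is also uniformly random, parts (2) and (3) show that $2\pi(\sigma-\beta/2)/(\rho n^{3/2})$ converges to the semicircle law. This extends the GOE result of \cite{AMU} to all the models of \S\ref{sec:model}.
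\end{rem}

The second theorem transfers properties from the sphere to eigenvectors. We need it for all admissible ensembles, although the case of most interest is $\hH=h'$.

\begin{thm}\label{thm:transfer}
Fix $0<\epsilon\le\frac1{10}$ and $A\ge1$. Consider an admissible ensemble and a deterministic shift. Let $\Omega\subset S^{n-1}$ be a Borel set of normalized measure at least $1-\exp(-n^\epsilon)$. Let $Q_1,\dots,Q_m$, with $m\le\exp(n^{2\epsilon})$, be Borel maps from $\Omega$ to symmetric matrices with $\|Q_j(x)\|_F\le1$.

Then, w.o.p., for every unit eigenvector $\psi$ of $\hH$, with eigenvalue $\lambda$, there is $x\in\Omega$ such that $\|x-\psi\|\le n^{-A}$ and
\begin{equation}\label{eq:linear}
 \big|\langle Q_j(x),B\rangle-\rho\lambda\,x^TQ_j(x)x\big|\le n^{3\epsilon},\qquad j=1,\dots,m.
\end{equation}
\end{thm}

Theorem~\ref{thm:transfer} is proved in \S\S\ref{sec:arith}--\ref{sec:transfer}. The proof of Theorem~\ref{thm:main} occupies \S\S\ref{sec:smooth}--\ref{sec:final}.

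\section{Arithmetic structure and its consequences}\label{sec:arith}

\subsection{Flat and regular vectors}
In this section and the next,
\[
 L=n^{\epsilon/15},\qquad \eta=n^{-A-2},\qquad T_*=\eta^{-1}n^{-1/4}.
\]
For a unit vector $x$ put $\xi=\sqrt n\,x$ and
\[
 D(x)=\inf\{t\ge L^{-2}:\ \dist(t\xi,\ZZ^n)\le L^{-3}\sqrt n\}.
\]
Call $x$ \emph{flat} if $\|\xi\|_\infty\le L$, and \emph{regular} if it is flat and $D(x)>T_*$. A flat vector has $D(x)\ge1/(2L)$, because $\dist(t\xi,\ZZ^n)=t\sqrt n$ for smaller $t$.

A \emph{tilt} of the law of $(H_{rs},B_{rs})$ is its reweighting by $\exp(\tau_{rs}\cdot(H_{rs},B_{rs}))$, where $\tau_{rs}\in\RR^2$ is bounded by a fixed constant. Let $\varphi_{rs}$ be the characteristic function of $H_{rs}$ under the tilted law. The tilted variance is a smooth even function of $\tau_{rs}$, and the tilted fourth moment is bounded. Since $|\varphi_{rs}(t)|^2=\EE\cos t(Z-Z')$ for independent tilted copies $Z,Z'$, we have
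\begin{equation}\label{eq:low}
 |\varphi_{rs}(t)|\le\exp\Big(-\tfrac12\big(1-C|\tau_{rs}|^2\big)t^2+Ct^4\Big).
\end{equation}

\begin{lem}\label{lem:J}
There is a constant $K$ with the following property. Let $x$ be flat and $1/(2L)\le T\le\min(D(x),T_*)$.
\begin{enumerate}
\item There is $J\subset\{5,\dots,n\}$ with $|J|\le2L^{11}$ such that, for all $r>4$ outside $J$ and all tilts,
\[
 \prod_{s\in J}|\varphi_{rs}(t\xi_s)|\le e^{-cL^4}\qquad\text{when } KL^{-2}\le|t|\le T/K.
\]
\item There is $J'$ with $|J'|\le2n/L$ such that, for all $r>4$ outside $J'$ and all $a\ge K/T$,
\[
 \sup_z\ \PP\Big(\Big|\sum_{s\in J'}H_{rs}\xi_s-z\Big|\le a\Big)\le Ca\sqrt{L/n}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put each $s>4$ into $J$ independently with probability $L^{11}/n$. For $t\in[L^{-2},T]$ the sum $\sum_{s\in J}\dist(t\xi_s,\ZZ)^2$ has mean at least $L^5/2$. Apply Chernoff's bound on a grid of values of $t$ with spacing $n^{-2}$. It shows that for some $J$ with $|J|\le2L^{11}$ the sum is at least $L^4$ on the whole interval.

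With probability at least $c$, two independent samples of $\mu_u$ are bounded by a constant and have first coordinates at distance at least $1$. On this event the density of a tilt is bounded below. Hence there is a measure $\omega$ of mass at least $c$ on an interval $[1/K,K]$, depending only on $u$, such that
\[
 |\varphi_{rs}(t)|\le\exp\Big(-\int\dist(ty,\ZZ)^2\,d\omega(y)\Big),\qquad r,s>4.
\]
Multiplying over $s\in J$ proves (1).

For (2), let $J'$ consist of $J$ and the indices of the $\lceil n/L\rceil$ largest $|\xi_s|$. Then $\sum_{s\in J'}\xi_s^2\ge n/L$. Let $\varphi$ be the characteristic function of the sum in (2). By \eqref{eq:low}, $|\varphi(t)|\le\exp(-t^2n/4L)$ for $|t|\le KL^{-2}$. Together with (1) this gives $\int_{|t|\le T/K}|\varphi|\le C\sqrt{L/n}$. Esseen's inequality bounds the probability by $Ca\int_{|t|\le1/a}|\varphi|$, which proves (2).
\end{proof}

\begin{lem}\label{lem:regular}
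Fix a shift. W.o.p., every flat $x$ with $\|(\hH-\lambda)x\|\le3\eta\sqrt n$ for some $|\lambda|\le3\sqrt n$ is regular.
\end{lem}

\begin{proof}
It is enough to exclude $D(x)\in[T,2T]$ for each of $O(\log n)$ values $T\in[1/(2L),T_*]$. Classify the flat vectors in this range by the point of $\ZZ^n$ nearest to $D(x)\xi$, and by the value of $1/D(x)$ rounded to a polynomially fine grid. There are at most $n^C(8TL)^n$ classes, each of diameter at most $3L^{-3}\sqrt n/T$ in the variable $\xi$. Choose a representative $\xi'$ of each class.

Suppose that $\|\hH\|\le3\sqrt n$ and that the class of $\xi'$ contains a vector as in the statement. Since $\eta\le L^{-3}/T$, some $\lambda'$ in a fixed grid of polynomial size satisfies
\begin{equation}\label{eq:net}
 \|(\hH-\lambda')\xi'\|\le a\sqrt n,\qquad a=CL^{-3}\sqrt n/T.
\end{equation}
Take the set $J'$ for $\xi'$ from Lemma~\ref{lem:J}. Condition on all entries except the $H_{rs}$ with $s\in J'$, $r\notin J'$, $r>4$. The coordinates $Z_r$ of $(\hH-\lambda')\xi'$ with $r\notin J'$, $r>4$, become independent, and $\EE e^{-Z_r^2/a^2}\le Ca\sqrt{L/n}$. By Markov's inequality, \eqref{eq:net} has probability at most
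\[
 e^n\big(CL^{-5/2}/T\big)^{n-3n/L}\le\big(C'L^{-5/2}/T\big)^n .
\]
The sum over all $\xi'$ and $\lambda'$ is at most $(CL^{-3/2})^n$.
\end{proof}

The following consequence, and its proof, are essentially those of \cite{TV3,NTV}.

\begin{cor}\label{cor:nozero}
In $\cE_0$, w.o.p., the eigenvalues of $H$ are simple and its eigenvectors have no zero entries.
\end{cor}

\begin{proof}
Let $H^{(r)}$ be $H$ without row and column $r$, and let $g^{(r)}$ be column $r$ without its diagonal entry. Fix an orthonormal eigenbasis of $H^{(r)}$ depending only on $H^{(r)}$. Its vectors are regular w.o.p., by Lemmas~\ref{lem:local} and~\ref{lem:regular}. Since $A$ is arbitrary, Lemma~\ref{lem:J}(2) shows that w.o.p.\ none of them is orthogonal to $g^{(r)}$.

If $H\psi=\lambda\psi$ and $H^{(r)}v=\lambda'v$, then
\begin{equation}\label{eq:minor}
 (\lambda-\lambda')\sum_{s\ne r}v_s\psi_s=(v\cdot g^{(r)})\,\psi_r .
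\end{equation}
A multiple eigenvalue of $H$ is an eigenvalue of every $H^{(r)}$. Choosing $r$ with $\psi_r\ne0$ then contradicts \eqref{eq:minor}. So w.o.p.\ $H$ has simple spectrum, and the same holds for each $H^{(r)}$. If now $\psi_r=0$, the restriction of $\psi$ is a multiple of a basis vector of $H^{(r)}$ and is orthogonal to $g^{(r)}$, which has been excluded.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}: counting approximate eigenvectors}\label{sec:transfer}

Let $\mathcal G(z)=(2\pi\eta^2)^{-n/2}e^{-\|z\|^2/2\eta^2}$ on $\RR^n$. For a unit vector $x$ and a symmetric matrix $Q$ put
\[
 Q^\perp=(I-xx^T)Q(I-xx^T),\qquad Y(x,Q)=\langle Q,B-\rho H\rangle+\rho\langle Q^\perp,H\rangle .
\]

\begin{lem}\label{lem:density}
If $x$ is regular, $|\lambda|\le3\sqrt n$ and $\|Q\|_F\le1$, then
\[
 \EE\Big[\mathcal G\big((\hH-\lambda)x\big)\,e^{Y(x,Q)}\Big]\le e^{CL^{13}}(2\pi)^{-n/2}e^{-\lambda^2/4}.
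\]
\end{lem}

\begin{proof}
\emph{Step 1: tilting.} We have
$\mathcal G(z)=\mathcal G(z+\eta^2\lambda x/2)\exp(\lambda\,x\cdot z/2+\eta^2\lambda^2/8)$
and $\lambda\,x^T\Delta x=O(L^2)$. Hence the expectation is at most
\begin{equation}\label{eq:tilt}
 e^{CL^2-\lambda^2/2}\cdot\EE e^{W}\cdot\sup_z\widetilde\EE\,\mathcal G(Hx-z),
 \qquad W=\tfrac\lambda2\,x^THx+Y(x,Q).
\end{equation}
Here $\widetilde\EE$ refers to the law reweighted by $e^W$, under which the entries remain independent. Since $x$ is flat, the tilts are bounded and satisfy
\[
 \sum_s|\tau_{rs}|^2\le CL^2\quad\text{for each }r,\qquad \sum_{r<s}|\tau_{rs}|^4\le CL^4.
\]
The squared coefficients of the diagonal entries in $W$ sum to $O(L^2)$. Off the diagonal, third cumulants vanish and $B_{rs}-\rho H_{rs}$ is uncorrelated with $H_{rs}$. Since $Q^\perp x=0$, we obtain
\[
 \log\EE e^W\le\tfrac14\big\|\lambda xx^T+2\rho Q^\perp\big\|_F^2+CL^4\le\lambda^2/4+C'L^4 .
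\]
It remains to bound the supremum in \eqref{eq:tilt} by $e^{CL^{13}}(2\pi)^{-n/2}$.

\emph{Step 2: Fourier inversion.} Take $J$ from Lemma~\ref{lem:J} with $T=T_*$, and let $I=\{5,\dots,n\}\setminus J$. Bound each factor of $\mathcal G$ with index outside $I$ by $1/\eta$, and invert the Fourier transform in the other coordinates. The supremum is then at most
\begin{equation}\label{eq:fourier}
 e^{CL^{12}}(2\pi)^{-n}\int_{\RR^I}\ \prod_{\substack{r,s\in I\\ r<s}}\big|\varphi_{rs}(\theta_rx_s+\theta_sx_r)\big|\ \prod_{r\in I}w_r(\theta_r)\,d\theta,
\end{equation}
where $w_r(\theta)=e^{-\eta^2\theta^2/2}\prod_{s\in J}|\varphi_{rs}(\theta x_s)|\le1$.

Put $\theta_0=KL^{-2}\sqrt n$. Use Lemma~\ref{lem:J}(1) up to $|\theta|=n^{1/4}/(K\eta)$ and the Gaussian factor beyond that point. This gives
\[
 \int_{|\theta|>\theta_0}w_r(\theta)\,d\theta\le e^{-cL^4}.
\]
Split the integral in \eqref{eq:fourier} according to the set $U=\{r:|\theta_r|>\theta_0\}$. The sets with $|U|>n/L^3$ contribute at most $2^n(2\theta_0)^ne^{-cLn}\le1$ in total.

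\emph{Step 3: the main region.} Let $|U|\le n/L^3$ and $I'=I\setminus U$. Write $t_{rs}=\theta_rx_s+\theta_sx_r$. With all indices running over $I'$,
\begin{align*}
 \sum_{r<s}t_{rs}^2&=\sum_r\theta_r^2\Big(\sum_sx_s^2-2x_r^2\Big)+\Big(\sum_r\theta_rx_r\Big)^2,\\
 \sum_{r<s}|\tau_{rs}|^2t_{rs}^2&\le\frac{CL^4}n\sum_r\theta_r^2,
 \qquad\qquad \sum_{r<s}t_{rs}^4\le\frac{CL^2}n\sum_r\theta_r^4 .
\end{align*}
Put $\epsilon_U=CL^2(L^{11}+|U|)/n$, which is $o(1)$. By \eqref{eq:low}, the product over pairs in $I'$ is at most
\[
 \prod_{r\in I'}\exp\Big(-\tfrac12(1-\epsilon_U)\theta_r^2+CL^2\theta_r^4/n\Big).
\]
Since $L^2\theta_0^2/n=o(1)$, each factor has integral at most $\sqrt{2\pi}\,e^{C\epsilon_U}$ over $[-\theta_0,\theta_0]$. The set $U$ therefore contributes at most
\[
 (2\pi)^{n/2}\exp\big(CL^{13}+CL^2|U|-cL^4|U|\big).
\]
The sum over $U$ is at most $2(2\pi)^{n/2}e^{CL^{13}}$, as required.
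\end{proof}

\subsection{The volume near an eigenvector}
Work on the events of Lemmas~\ref{lem:local} and~\ref{lem:regular}. Let $\hH\psi=\lambda\psi$ with $\|\psi\|=1$. Complete $\psi$ to an orthonormal eigenbasis by vectors $\psi_l$ with eigenvalues $\lambda_l$, and put $d_l=\max(|\lambda_l-\lambda|,n^{-1/2})$.

The semicircle law satisfies $\int\log|y-y_0|\,d\varrho(y)\le y_0^2/4-1/2$ for all real $y_0$. The function $\log\max(|y-\lambda/\sqrt n|,1/n)$ has variation $O(\log n)$ on $[-3,3]$, and the truncation changes its $\varrho$-integral by $O(1/n)$. Hence Lemma~\ref{lem:local}(2) gives
\[
 \prod_ld_l\le e^{CL\log n}\,n^{n/2}e^{\lambda^2/4-n/2}.
\]

Let $\mathcal C_\psi$ be the set of points $x=\sqrt{1-\|y\|^2}\,\psi+\sum_ly_l\psi_l$ with $\sum_ld_l^2y_l^2\le4n\eta^2$. These points satisfy
\[
 \|x-\psi\|\le4n\eta\le n^{-A},\qquad \|(\hH-\lambda)x\|^2\le\sum_ld_l^2y_l^2\le4n\eta^2 .
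\]
So they are flat, and therefore regular. Let $\lambda'$ be the point nearest to $\lambda$ in a grid of spacing $\eta/n$ in $[-3\sqrt n,3\sqrt n]$. The surface measure $dS$ dominates $dy$, and the ellipsoid defining $\mathcal C_\psi$ carries at least $\frac34$ of the integral of $\exp(-\sum_l d_l^2y_l^2/2\eta^2)$. Therefore
\begin{equation}\label{eq:volume}
 \int_{\mathcal C_\psi}\mathcal G\big((\hH-\lambda')x\big)\,dS(x)\ge\frac c{\prod_ld_l}\ge e^{-L^2}(e/n)^{n/2}e^{-\lambda'^2/4}.
\end{equation}

\subsection{Conclusion of the proof}
Call a regular $x$ \emph{bad} if $x\notin\Omega$, or if $x\in\Omega$ and $|Y(x,Q_j(x))|>n^{3\epsilon}/2$ for some $j$. Apply Lemma~\ref{lem:density} with $Q=0$ and with $Q=\pm Q_j(x)$. The area of $S^{n-1}$ is at most $n(2\pi e/n)^{n/2}$, so for each grid point $\lambda'$,
\[
 \EE\int_{\rm bad}\mathcal G\big((\hH-\lambda')x\big)\,dS(x)
 \le e^{CL^{13}}(e/n)^{n/2}e^{-\lambda'^2/4}\big(e^{-n^\epsilon}+2me^{-n^{3\epsilon}/2}\big).
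\]
Recall that $n^\epsilon=L^{15}$. By Markov's inequality, w.o.p.\ this integral is smaller than the right side of \eqref{eq:volume} at every grid point. Each $\mathcal C_\psi$ then contains a point $x$ that is not bad.

For this $x$ and $Q=Q_j(x)$, the matrix
\[
 Q-Q^\perp=x(Qx)^T+(Qx)x^T-(x^TQx)\,xx^T
\]
has entries $O(L/\sqrt n)$, so $\langle Q-Q^\perp,\Delta\rangle=O(L)$. Since $\|(\hH-\lambda)x\|\le2\eta\sqrt n$, we get
\[
 \langle Q,B\rangle=Y(x,Q)+\rho\langle Q-Q^\perp,H\rangle=Y(x,Q)+\rho\lambda\,x^TQx+O(L).
\]
This is \eqref{eq:linear}. \qed

\section{Smoothing the nodal count}\label{sec:smooth}

\subsection{The observables}
Fix $k$ and put $M=n^\delta$, where $0<\delta\le\frac1{10}$ will be chosen in \S\ref{sec:final}. We write $Z=O_*(y)$ if $Z\prec M^Cy$ with an exponent $C$ that does not depend on $\delta$.

Let $\vartheta$ be smooth, odd and nondecreasing, with $\vartheta=\sgn$ outside $[-1,1]$. For a standard normal $g$ put $\kappa=\EE|g|=\sqrt{2/\pi}$ and $\kappa_M=\EE\,g\vartheta(Mg)$. Then $0\le\kappa-\kappa_M\le1/M$.

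Let $\psi$ be a unit eigenvector for $\lambda_k(H)$. Put $\bs_r=\sgn\psi_r$ and $\bt_r=\vartheta(M\sqrt n\,\psi_r)$. Let $\bt^\circ$ be $\bt$ with its first four coordinates set to zero. Define functions of $(H,B)$ by
\[
 N_0=\frac{\bs^TB\bs}n-\rho\kappa^2\gamma_k\sqrt n,\qquad
 N=\frac{\bt^TB\bt}n-\rho\kappa_M^2\gamma_k\sqrt n,
\]
and define $N^\circ$ like $N$, with $\bt^\circ$ in place of $\bt$. In $\cE_0$, if $\psi$ has no zero entries,
\begin{equation}\label{eq:phiN}
 \phi(h',k)=\frac{|E|}2+\frac{\bs^TB\bs}4=\frac{|E|}2+\frac{\rho\gamma_k}{2\pi}n^{3/2}+\frac n4N_0 .
\end{equation}

\begin{lem}\label{lem:values}
In an admissible ensemble, for each deterministic shift, the values at $(\hH,B)$ satisfy
\[
 N\prec1,\qquad N-N^\circ\prec n^{-1/2},\qquad N_0-N\prec M^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $q(y)=|y|-y\vartheta(My)$. Let $\Omega$ be the set of unit vectors $x=\xi/\sqrt n$ such that
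\begin{gather*}
 |\{r:|\xi_r|\le1/M\}|\le2n/M,\qquad |\{r:|x_r|\le n^{-5}\}|\le n^\epsilon,\\
 \Big|\frac1n\sum_r|\xi_r|-\kappa\Big|\le Cn^{\epsilon-1/2},\qquad
 \Big|\frac1n\sum_rq(\xi_r)-(\kappa-\kappa_M)\Big|\le\frac CMn^{\epsilon-1/2}.
\end{gather*}
Its measure is at least $1-\exp(-n^\epsilon)$. To see this, write $\xi$ as a standard Gaussian vector multiplied by a scalar. The scalar is $1+O(n^{\epsilon-1/2})$ outside probability $2\exp(-cn^{2\epsilon})$. The second condition then follows from a union bound over subsets of coordinates. The others follow from Hoeffding's inequality, using $|q(y)|+|yq'(y)|\le C/M$ for the last.

For $x\in\Omega$ form $\bt$ and $\bt^\circ$ from $x$. Let $\bs$ range over the vectors in $\{-1,0,1\}^n$ that agree with $\sgn x$ wherever $|x_r|>n^{-5}$; there are at most $3^{n^\epsilon}$ of them. Apply Theorem~\ref{thm:transfer}, with $A=5$, to small constant multiples of
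\[
 \frac{\bt\bt^T}n,\qquad \frac{\bt\bt^T-\bt^\circ\bt^{\circ T}}{\sqrt n},\qquad \frac{\sqrt M}n\big(\bs\bs^T-\bt\bt^T\big).
\]
These matrices have bounded Frobenius norms. For flat $x\in\Omega$, the values of $x^TQx$ are respectively
\[
 \kappa_M^2+O(n^{\epsilon-1/2}),\qquad O(n^{\epsilon-1/2}),\qquad \sqrt M(\kappa^2-\kappa_M^2)+O(n^{\epsilon-1/2}).
\]
If $\|x-\psi\|\le n^{-5}$, then $x$ is flat, $\sgn\psi$ is one of the vectors $\bs$, and replacing $x$ by $\psi$ changes $\bt$ negligibly. The three bounds now follow from \eqref{eq:linear} and Lemma~\ref{lem:local}(1), since $\epsilon$ is arbitrary.
\end{proof}

\subsection{The cutoff}\label{sec:cutoff}
Following \cite{TV1}, put
\[
 \Gamma=\frac1n\sum_{l\ne k}(\lambda_l-\lambda_k)^{-2}\in(0,\infty].
\]
Let $\chi:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Let $f$ be any smooth function with $|f^{(j)}|\le C_jM^j$ for all $j\ge0$. Set
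\[
 F=f(N)\,\chi(\Gamma/M^2),\qquad F^\circ=f(N^\circ)\,\chi(\Gamma/M^2).
\]
These are smooth functions of $(H,B)$. Each of their derivatives is bounded everywhere by $n^C(1+\|B\|)^C$, so events of negligible probability may be ignored in expectations.

We write $\partial_{rs}$ for the derivative in the variable $H_{rs}=H_{sr}$, with $B$ fixed, and $DF[Y]=\sum_{r\le s}Y_{rs}\partial_{rs}F$. The symbol $\partial_H^i\partial_B^j$ denotes any partial derivative of order $i$ in entries of $H$ and order $j$ in entries of $B$.

\begin{prop}\label{prop:tame}
Fix a principal block of size at most $5$, and consider derivatives in this block of order $i+j\le8$. In an admissible ensemble,
\begin{equation}\label{eq:tame}
 \sup_{|\Delta|,|\Delta'|\le n^{1/4}}\big|\partial_H^i\partial_B^jF(H+\Delta,B+\Delta')\big|=O_*(n^{-i/2-j}),
\end{equation}
where $\Delta,\Delta'$ are supported on the block. The same bound holds for $F^\circ$, and with $\chi(y)$ replaced by $y\chi'(y)$. Moreover,
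\begin{equation}\label{eq:tame2}
 \partial_H^i(F-F^\circ)=O_*(n^{-(i+1)/2}),\qquad \sup_{\|Y\|\le1}|DF[Y]|=O_*(n^{1/2}).
\end{equation}
\end{prop}

\begin{proof}
Perturbation theory gives bounds that are too large by a factor $\sqrt n$. We remove this factor by interpolating with Lemma~\ref{lem:values}.

Work on the event of Lemma~\ref{lem:local} with $L=\min(M,n^{1/100})$. Put $\ell=\sqrt n/(M^2L^5)\ge n^{1/4}$. By Appendix~\ref{app:deriv}, at each point of the cube $|\Delta|\le\ell$ where $\Gamma\le4M^2$,
\begin{equation}\label{eq:crude}
 |\partial_H^i\bt_r|+|\partial_H^i(\Gamma/M^2)|\le C_i(L\ell)^{-i}\qquad\text{for all } i\ge1\text{ and all } r.
\end{equation}
If $\Gamma>2M^2$ on the whole cube, there is nothing to prove. Otherwise \eqref{eq:crude} and continuity give $\Gamma\le3M^2$ on the whole cube.

Let $Z(\Delta)$ be the value of either $N$ or $\sqrt n(N-N^\circ)$ at $(H+\Delta,B)$. Since $\|B\|\le C\sqrt n$, \eqref{eq:crude} gives $|\partial_H^iZ|\le C_in(L\ell)^{-i}$. Choose a fixed $d\ge8$ with $L^d\ge n$. On the unit cube, the function $\Delta\mapsto Z(\ell\Delta)$ differs from its Taylor polynomial of degree $d$ by $O(1)$ in the $C^d$ norm. That polynomial is determined by its values on a fixed finite grid, and these values are $O_\prec(1)$ by Lemma~\ref{lem:values}. So its coefficients are $O_\prec(1)$, and
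\begin{equation}\label{eq:fine}
 \sup_{|\Delta|\le\ell}|\partial_H^iZ|\prec\ell^{-i}\le(M^7n^{-1/2})^i,\qquad i\le8.
\end{equation}
The function $N$ is affine in $B$, and its derivative in $B_{rs}$ is $2\bt_r\bt_s/n$. Hence \eqref{eq:tame} and the first part of \eqref{eq:tame2} follow from \eqref{eq:crude}, \eqref{eq:fine} and the chain rule.

For the last claim we may assume $\Gamma\le2M^2$. Let $R$ be the pseudoinverse of $H-\lambda_k$. Since $D\psi[Y]=-RY\psi$, the gradient of $N$ in $H$ has rank at most two. Its entries are $O_*(n^{-1/2})$ by \eqref{eq:fine}, so its trace norm is $O_*(n^{1/2})$. The gradient of $\Gamma$ is $\frac2n\big((\tr R^3)\psi\psi^T-R^3\big)$, whose trace norm is at most $4\sqrt n\,\Gamma^{3/2}$.
\end{proof}

\subsection{Invariance}
The function $F$ is unchanged when $H$ and $B$ are both conjugated by a permutation matrix or by a diagonal matrix of signs. If $P$ is a polynomial, the direction $P(H)$ does not move the eigenvectors, and $|D\Gamma[P(H)]|\le2\Gamma\max_{|y|\le\|H\|}|P'(y)|$. In particular,
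\begin{equation}\label{eq:euler}
 \sum_r\partial_{rr}F=0,\qquad
 DF[H]=-2f(N)\frac\Gamma{M^2}\chi'\Big(\frac\Gamma{M^2}\Big),\qquad
 DF[H^3-2nH]\prec n .
\end{equation}

\section{Comparison with the Gaussian ensemble}\label{sec:compare}

\begin{prop}\label{prop:compare}
$\EE_0F=\EE_1F+O_*(n^{-1/2})$.
\end{prop}

In the proof, $\EE$ means $\EE_u$. All Taylor expansions are in finitely many entries around the value zero, and all remainders are bounded by \eqref{eq:tame}.

\subsection{Reduction to two derivatives}
The derivative $\frac d{du}\EE F$ is a sum over the entries. Each term is the change in $\EE F$ when the law of one entry is switched from $\mu_0$ to $\mu_1$, or from $\nu_0$ to $\nu_1$.

The laws $\mu_0,\mu_1$ have the same moments up to order three. Terms of order four that contain a derivative in $B$, and the remainder of order five, are $O_*(n^{-5/2})$. The laws $\nu_0,\nu_1$ have the same mean. By permutation symmetry,
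\begin{equation}\label{eq:lindeberg}
 \Big|\frac d{du}\EE F\Big|\le Cn^2\,|\EE\,\partial_{12}^4F|+Cn\,|\EE\,\partial_{11}^2F|+O_*(n^{-1/2}).
\end{equation}
By \eqref{eq:tame}, the first two terms are $O_*(1)$. We need to gain a factor $n^{-1/2}$ in each.

\begin{lem}\label{lem:rotation}
Let $Y$ be a fixed symmetric matrix supported on the first four coordinates, and let $S$ be a rotation of these coordinates. For $j=2,4$,
\[
 \EE\,D^jF[Y,\dots,Y]=\EE\,D^jF[SYS^T,\dots,SYS^T]+O_*(n^{-(j+1)/2}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:tame2} we may replace $F$ by $F^\circ$. Next give the law $\mu_1$ to the pairs in the first four rows, one at a time. There are at most $4n$ steps, all through admissible ensembles. Three moments match, so each step changes either side by $O_*(n^{-j/2-2})$. Finally give the law $\nu_1$ to $H_{11},\dots,H_{44}$, at a cost $O_*(n^{-(j+1)/2})$.

The function $F^\circ$ does not involve the first four rows of $B$, and $F^\circ(SHS^T,B)=F^\circ(H,B)$. In the new ensemble, the joint law of $H$ and the other entries of $B$ is invariant under $H\mapsto SHS^T$. The two sides are now equal.
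\end{proof}

\begin{lem}\label{lem:vanish}
We have $\EE\,\partial_{12}^2F=O_*(n^{-3/2})$, and
\[
 a_{\rm disj}:=\EE\,\partial_{12}^2\partial_{34}^2F=O_*(n^{-5/2}),\qquad
 a_{\rm cyc}:=\EE\,\partial_{12}\partial_{23}\partial_{34}\partial_{41}F=O_*(n^{-5/2}).
\]
\end{lem}

\begin{proof}
Let $Z$ be $F$ or $n\,\partial_{12}^2F$. The operator $\sum_{r\le s} H_{rs}\partial_{rs}$ has commutator $-2\partial_{12}^2$ with $\partial_{12}^2$. So \eqref{eq:euler} and Proposition~\ref{prop:tame} give $DZ[H]=O_*(1)$. The diagonal terms of $DZ[H]$ sum to $O_*(n^{1/2})$. For $r<s$, expanding in the pair $(H_{rs},B_{rs})$ gives
\[
 \EE[H_{rs}\partial_{rs}Z]=\EE\,\partial_{rs}^2Z+O_*(n^{-3/2}).
\]
Hence $\sum_{r<s}\EE\,\partial_{rs}^2Z=O_*(n^{1/2})$. The $O(n)$ terms with $r\le2$ are $O_*(1/n)$ each, and the others all equal $\EE\,\partial_{34}^2Z$. Thus $\EE\,\partial_{34}^2Z=O_*(n^{-3/2})$, which proves the first two bounds.

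For the third, expand $\partial_{41}F$ to total order three in the pairs on the edges $12$, $23$ and $34$. After multiplication by $H_{12}H_{23}H_{34}$, only terms with one derivative on each edge have nonzero mean. Therefore
\[
 \EE[H_{12}H_{23}H_{34}\,\partial_{41}F]=a_{\rm cyc}+O_*(n^{-5/2}).
\]
Summing over all ordered quadruples of distinct indices gives
\begin{equation}\label{eq:cycle}
 n(n-1)(n-2)(n-3)\,a_{\rm cyc}=2\,\EE\,DF[W]+O_*(n^{3/2}).
\end{equation}
Here $W$ has zero diagonal, and $W_{rs}=\sum H_{ri}H_{ij}H_{js}$ is summed over $i,j$ with $r,i,j,s$ distinct.

Let $H_0$ be the off-diagonal part of $H$ and $d_r=(H_0^2)_{rr}$. For $r\ne s$,
\[
 W_{rs}=(H_0^3)_{rs}-(d_r+d_s)H_{rs}+H_{rs}^3 .
\]
We have $H_{rs}\prec1$, $\|H_0\|\prec\sqrt n$ and $d_r-n\prec\sqrt n$. Also $(H_0^3)_{rr}\prec n$ by hypercontractivity, since it is a multilinear cubic form in independent centered subgaussian variables with $L^2$ norm $O(n)$. It follows that
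\[
 \|W-(H^3-2nH)\|\prec n .
\]
By \eqref{eq:tame2} and \eqref{eq:euler}, $DF[W]=O_*(n^{3/2})$. Now \eqref{eq:cycle} gives the bound on $a_{\rm cyc}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}
Put $a_4=\EE\,\partial_{12}^4F$ and $a_{\rm path}=\EE\,\partial_{12}^2\partial_{23}^2F$. By invariance under diagonal signs, the mean of a derivative of $F$ vanishes unless its edges meet every vertex an even number of times.

Apply Lemma~\ref{lem:rotation} to $Y=e_1e_2^T+e_2e_1^T$. Use first the rotation by $\pi/4$ in the plane of $e_1,e_3$, and then its product with the rotation by $\pi/4$ in the plane of $e_2,e_4$. Up to errors $O_*(n^{-5/2})$,
\begin{align*}
 4a_4&=\EE(\partial_{12}+\partial_{23})^4F=2a_4+6a_{\rm path},\\
 16a_4&=\EE(\partial_{12}+\partial_{23}+\partial_{34}+\partial_{41})^4F
 =4a_4+24a_{\rm path}+12a_{\rm disj}+24a_{\rm cyc}.
\end{align*}
Eliminating $a_{\rm path}$ and using Lemma~\ref{lem:vanish},
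\[
 a_4=3a_{\rm disj}+6a_{\rm cyc}+O_*(n^{-5/2})=O_*(n^{-5/2}).
\]

The matrix $Y$ is also a rotation of $e_1e_1^T-e_2e_2^T$. So Lemmas~\ref{lem:rotation} and~\ref{lem:vanish} give $\EE(\partial_{11}-\partial_{22})^2F=O_*(n^{-3/2})$. By the first identity in \eqref{eq:euler},
\[
 \EE\,\partial_{11}\partial_{22}F=-\frac{\EE\,\partial_{11}^2F}{n-1}.
\]
Hence $\EE\,\partial_{11}^2F=O_*(n^{-3/2})$. Inserting both bounds in \eqref{eq:lindeberg} and integrating over $u$ finishes the proof. \qed

\section{Averaging over the signs only}\label{sec:quench}

We return to the ensemble $\cE_0$.

\begin{prop}\label{prop:quench}
$\EE_hF=\EE_0F+O_*(n^{-1/2})$.
\end{prop}

\begin{proof}
We use the following consequence of Burkholder's inequality. Suppose that resampling the $i$-th of a family of independent variables changes a function of them by at most $y_i$ in $L^q$, where $q\ge2$. Then the function is within $C_q(\sum_{i\in I} y_i^2)^{1/2}$, in $L^q$, of its average over the variables indexed by any set $I$.

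Let $Z$ be one of $F$, $n\,\partial_{ij}^2F$ (with $i\neq j$) and $\sqrt n\,\partial_{ii}F$. Replace one entry $h_{rs}$ by an independent copy $\tilde h_{rs}$. Off the diagonal, the average over the sign cancels the linear terms of the Taylor expansion. By \eqref{eq:tame}, $\EE_hZ$ changes by
\begin{equation}\label{eq:increments}
\begin{aligned}
 \tfrac12(\tilde h_{rs}^2-h_{rs}^2)\,\EE_h\partial_{rs}^2Z+O_*(n^{-3/2})&=O_*(n^{-1}) &&\text{if } r\ne s,\\
 (\tilde h_{rr}-h_{rr})\,\EE_h\partial_{rr}Z+O_*(n^{-1})&=O_*(n^{-1/2}) &&\text{if } r=s.
\end{aligned}
\end{equation}
Consequently, averaging $\EE_hZ$ over the entries in at most four rows of $h$ changes it by $O_*(n^{-1/2})$.

Average over the rows in $\{1,2,i,j\}$. A permutation of this set takes $\{i,j\}$ to $\{1,2\}$ and fixes all the entries that were not averaged. So $\EE_h\partial_{ij}^2F$ and $\EE_h\partial_{12}^2F$ have the same average. The same argument applies to $\partial_{ii}F$ and $\partial_{11}F$. Therefore
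\begin{equation}\label{eq:exchange}
 \EE_h\partial_{ij}^2F=\EE_h\partial_{12}^2F+O_*(n^{-3/2}),\qquad
 \EE_h\partial_{ii}F=\EE_h\partial_{11}F+O_*(n^{-1}).
\end{equation}

Since $\sum_i\partial_{ii}F=0$, the second relation gives $\EE_h\partial_{ii}F=O_*(n^{-1})$. Next,
\[
 \EE_h[H_{ij}\partial_{ij}F]=h_{ij}^2\,\EE_h\partial_{ij}^2F+O_*(n^{-3/2}),\qquad i\neq j,
\]
and $DF[H]=O(1)$ by \eqref{eq:euler}. Summing gives $\sum_{i<j}h_{ij}^2\,\EE_h\partial_{ij}^2F=O_*(n^{1/2})$. W.o.p.\ $\sum_{i<j}h_{ij}^2\ge n^2/3$, so the first relation in \eqref{eq:exchange} gives $\EE_h\partial_{ij}^2F=O_*(n^{-3/2})$.

For $Z=F$ the increments \eqref{eq:increments} therefore improve to $O_*(n^{-3/2})$ off the diagonal and to $O_*(n^{-1})$ on it. Their squares sum to $O_*(n^{-1})$. Averaging over all entries proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

Choose $\delta$ so small that the errors in Propositions~\ref{prop:compare} and~\ref{prop:quench} are at most $1/M$ w.o.p. For each $y\in M^{-1}\ZZ\cap[-n,n]$ choose $0\le f_y\le1$ as in \S\ref{sec:cutoff}, equal to $1$ up to $y$ and to $0$ beyond $y+1/M$. By a union bound, w.o.p.
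\begin{equation}\label{eq:both}
 \big|\EE_h\big[f(N)\chi(\Gamma/M^2)\big]-\EE_1\big[f(N)\chi(\Gamma/M^2)\big]\big|\le2/M
\end{equation}
for all $k$, all $f=f_y$, and $f=1$.

Appendix~\ref{app:goe} shows that in $\cE_1$ we have $\PP(\Gamma>M^2)\le CM^{-1/4}$ and $\KS(N_0,N(0,v_k))\le n^{-1/7}$, where
\begin{equation}\label{eq:vk}
 v_k=2(p-\rho^2)+2\rho^2\Big(1-\frac2\pi\Big)^2+\frac{8(\pi-3)}{\pi^2}\rho^2\gamma_k^2 .
\end{equation}
Note that $c\le v_k\le C$.

The case $f=1$ of \eqref{eq:both} shows that the cutoff can be dropped on both sides at a cost $O(M^{-1/4})$. By Lemma~\ref{lem:values}, $N_0-N\prec M^{-1/2}$ in both $\cE_0$ and $\cE_1$. By Markov's inequality, an event that holds w.o.p.\ in $\cE_0$ has $\PP_h$-probability at least $1-n^{-10}$, w.o.p.\ in $h$. We conclude that, w.o.p.\ in $h$ and for all $k$, the law of $N_0$ under $\PP_h$ satisfies
\begin{equation}\label{eq:final}
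 \KS\big(N_0,N(0,v_k)\big)\le CM^{-1/4}.
\end{equation}

By Lemma~\ref{lem:values} and Corollary~\ref{cor:nozero}, we may also assume that $|N_0|\le M^{1/20}$ and \eqref{eq:phiN} hold outside a set of signings of probability $n^{-10}$. On that set we use $|N_0|\le Cn$ and $0\le\phi\le n^2$. Integrating \eqref{eq:final} gives
\[
 \EE_hN_0=O(M^{-1/10}),\qquad \Var_hN_0=v_k+O(M^{-1/10}).
\]
Finally, w.o.p.\ $G$ is connected and $\beta=pn^2/2+O_\prec(n)$. Also
\[
 v_k=2p-\frac{8\rho^2}{\pi^2}\big(\pi-1-(\pi-3)\gamma_k^2\big).
\]
Substituting in \eqref{eq:phiN} proves (1)--(3) with any $c<\delta/10$. The almost sure statement follows from the Borel--Cantelli lemma. \qed

\appendix

\section{The derivatives}\label{app:deriv}

We prove \eqref{eq:crude} by a standard calculation, compare \cite{TV1}. Consider a matrix $\hH$ that satisfies the conclusions of Lemma~\ref{lem:local}, with $L\le M$, and has $\Gamma\le4M^2$. All other eigenvalues are at distance at least $1/(2M\sqrt n)$ from $\lambda_k$, and at most $j+2L$ of them lie within distance $j/\sqrt n$. Hence
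\[
 \sum_{l\ne k}|\lambda_l-\lambda_k|^{-1}\le\Lambda:=CLM\sqrt n .
\]
The pseudoinverse $R$ of $\hH-\lambda_k$ therefore satisfies, for $j\ge1$,
\begin{equation}\label{eq:weights}
 |\psi_r|\le\frac L{\sqrt n},\qquad |(R^j)_{rs}|\le\frac{L^2}n\Lambda^j,\qquad |\tr R^j|\le\Lambda^j .
\end{equation}

Let a dot denote the derivative in one entry, whose direction is a symmetric matrix $Y$ with one or two entries equal to $1$. Then
\begin{gather*}
 \dot\lambda_k=\psi^TY\psi,\qquad \dot\psi=-RY\psi,\\
 \dot R=-R(Y-\dot\lambda_k)R+R^2Y\psi\psi^T+\psi\psi^TYR^2 .
\end{gather*}
Thus the derivative of each quantity in \eqref{eq:weights} is a sum of boundedly many products of such quantities. In every term, the product of the bounds \eqref{eq:weights} is the original bound multiplied by $L^2\Lambda/n=CL^3M/\sqrt n$. Since $\Gamma=\frac1n\tr R^2$, induction gives
\[
 \sqrt n\,|\partial_H^i\psi_r|\le C_iL\Big(\frac{L^3M}{\sqrt n}\Big)^i,\qquad
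 |\partial_H^i\Gamma|\le C_iL^2M^2\Big(\frac{L^3M}{\sqrt n}\Big)^i .
\]
As $(L\ell)^{-1}=L^4M^2/\sqrt n$, the chain rule gives \eqref{eq:crude}.

\section{The Gaussian ensemble}\label{app:goe}

\subsection{The gap}
In $\cE_1$ the eigenvectors of $H$ form a Haar orthogonal matrix independent of the eigenvalues. Apply \eqref{eq:minor} to the eigenvalue $\lambda'$ of $H^{(1)}$ that lies between $\lambda_k$ and a neighboring eigenvalue. It shows that the corresponding gap is at least $|v\cdot g^{(1)}|\,|\psi_1|$. The first factor is the modulus of a standard normal variable, and $\sqrt n\,\psi_1$ has a bounded density.

Hence both gaps at $\lambda_k$ are at least $(Mn)^{-1/2}$ outside probability $CM^{-1/4}$. When they are, Lemma~\ref{lem:local}(2) gives $\Gamma\prec M$. So $\PP(\Gamma>M^2)\le CM^{-1/4}$.

\subsection{The limit law}
The matrix $B$ is the off-diagonal part of $\rho H+\sqrt{p-\rho^2}\,H'$, where $H'$ is an independent GOE matrix. Restoring the diagonal changes $N_0$ by $O_\prec(n^{-1/2})$. Given $H$, the variable $\bs^TH'\bs/n$ is $N(0,2)$.

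Decompose $\bs$ into its component along $\psi$, of length $\|\psi\|_1$, and the orthogonal component. Given $\psi$ and the eigenvalues, the other eigenvectors form a Haar basis of $\psi^\perp$. Hence we can write $\psi=g/\|g\|$ and
\[
 \bs^TH\bs=\lambda_k\|\psi\|_1^2+\big(n-\|\psi\|_1^2\big)\frac{\sum_{l\ne k}\lambda_l\zeta_l^2}{\sum_{l\ne k}\zeta_l^2},
\]
where the $g_r$ and $\zeta_l$ are standard normal variables, independent of each other and of the eigenvalues. Now
\[
 \frac{\|\psi\|_1^2}n=\kappa^2+\frac1n\sum_r\big(2\kappa|g_r|-\kappa^2g_r^2-\kappa^2\big)+O_\prec(1/n).
\]
Using $\tr H\prec\sqrt n$ and $\lambda_l-\sqrt n\gamma_l\prec n^{-1/6}$, we obtain
\begin{align*}
 N_0={}&\sqrt{2(p-\rho^2)}\,\zeta_0+\frac{\rho(1-\kappa^2)}{\sqrt n}\sum_{l\ne k}\gamma_l(\zeta_l^2-1)\\
 &+\frac{\rho\gamma_k}{\sqrt n}\sum_r\big(2\kappa|g_r|-\kappa^2g_r^2-\kappa^2\big)+O_\prec(n^{-1/6}),
\end{align*}
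with a further independent standard normal $\zeta_0$. The summands are independent and centered. We have $\frac1n\sum_l\gamma_l^2=1+O(1/n)$ and
\[
 \Var\big(2\kappa|g_1|-\kappa^2g_1^2\big)=4\kappa^2-6\kappa^4=\frac{8(\pi-3)}{\pi^2}.
\]
So the total variance is $v_k+O(1/n)$, with $v_k$ as in \eqref{eq:vk}. The Berry--Esseen theorem gives $\KS(N_0,N(0,v_k))\le n^{-1/7}$.

\end{document}
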